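\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sk}{sk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sC}{\mathscr C}
\newcommand{\sA}{\mathscr A}

\title[Sharp exponents for derived Artin induction]{Sharp exponents for derived Artin induction in equivariant K-theory and Morava E-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. The exponent of Mathew, Naumann and Noel counts the derived steps needed to recover a $G$-equivariant cohomology theory from a family of subgroups. We compute it for $G=(\ZZ/p)^r$ at every chromatic height. For Morava $E$-theory of height $h$ and the family of subgroups of rank at most $k\geq h$, it equals $2(p^h-1)(r-k)+1$. For equivariant K-theory and the family of cyclic subgroups it equals $2(p-1)(r-1)+1$. By localizing traces on fixed point sets we also obtain the exact exponent of K-theory for all abelian groups of rank two, and its value up to a factor $1+1/p$ for all abelian $p$-groups.
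\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the quantitative side of induction theory for equivariant cohomology theories. We first recall the classical picture, which explains both the invariant that we study and our way of computing it.

Let $G$ be a finite group and $R(G)$ its complex representation ring. By Artin's theorem, a positive multiple of $1\in R(G)$ is a sum of virtual representations induced from cyclic subgroups \cite{Serre}. In general this multiple cannot be taken to be $1$; see \cite{Lam}. Index theory offers a way around the denominator. If $G$ acts with cyclic isotropy groups on a closed manifold, every invariant elliptic operator has an index in $R(G)$. In dimension zero these indices are exactly the sums of induced representations in Artin's theorem, but in positive dimension there are more. For example, $(\ZZ/2)^2$ acts on $\PP^1$ with cyclic isotropy groups, and the Dolbeault operator has index $1$. One can thus trade the denominator for dimension.

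Mathew, Naumann and Noel \cite{MNNa,MNN} developed a general theory of this phenomenon. Let $\cE$ be a $G$-ring spectrum and let $\sF$ be a family of subgroups, with universal space $E\sF$. The \textbf{$\sF$-exponent} $\exp_\sF\cE$ is the least $n$ for which the projection
\begin{equation}\label{eq:exponent}
\cE\wedge(\sk_{n-1}E\sF)_+\longrightarrow\cE
\end{equation}
has a section; see \cite[Section 2]{MNN} for the equivalent definitions. Exponent one is the situation of classical induction theory. In general the exponent governs the horizontal vanishing line in the spectral sequences that compute the $G$-equivariant theory from the subgroups in $\sF$.

Write $\sC$ for the family of cyclic subgroups, $\sA^k$ for the family of abelian subgroups generated by $k$ elements, and $\underline E$ for the Borel theory of a ring spectrum $E$. Two main results of \cite{MNN} are that $\exp_\sC KU$ is finite for equivariant K-theory $KU$, and that $\exp_{\sA^h}\underline{E_h}$ is finite for Morava $E$-theory of height $h$. They are derived forms of Artin's theorem and of the induction theorem of Hopkins, Kuhn and Ravenel \cite{HKR}.

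Much less is known about the values. For $G=(\ZZ/2)^2$ the spectral sequence of $KU$ is computed in \cite[Appendix B]{MNN}, and it shows that $\exp_\sC KU\geq3$. Van Woerden \cite[Chapter 5]{vW} proved that $\exp_\sC KU\geq r$ for $G=(\ZZ/2)^r$. We know of no determination of the exponent of $KU$ for $(\ZZ/2)^3$, nor of any exact value for $E_h$ with $h\geq2$ and $r>h$.

\medskip
\noindent
\emph{What are these exponents, and how do they depend on the prime, the rank and the height?}

\medskip
Our first result answers this question for elementary abelian groups. We say that a homotopy commutative, complex oriented ring spectrum $E$ has \textbf{height $h\geq1$ at $p$} if $K(h)_*E\neq0$ and the coefficients $a_1,\dots,a_{p^h}$ of its $p$-series $[p](x)=\sum_{l\geq1}a_lx^l$ generate the unit ideal of $E_*$. Morava $E$-theory $E_h$ and Johnson--Wilson theory $E(h)$ are examples.

\begin{theorem}\label{thm:A}
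Let $G=(\ZZ/p)^r$ and let $E$ have height $h$ at $p$. For $h\leq k\leq r$,
\[
\exp_{\sA^k}\underline E=2(p^h-1)(r-k)+1 .
\]
The same formula, with $h=1$, holds for genuine equivariant K-theory. In particular
\[
\exp_\sC KU=2(p-1)(r-1)+1 .
\]
\end{theorem}

We now pass to an arbitrary abelian $p$-group
\begin{equation}\label{eq:G}
G=\ZZ/q_1\times\dots\times\ZZ/q_r,\qquad q_1\geq\dots\geq q_r\geq p .
\end{equation}

\begin{theorem}\label{thm:B}
Let $G$ be as in \eqref{eq:G}, let $h\geq1$ and $0\leq k\leq r$. Then
\[
\exp_{\sA^k}\underline{K(h)}=1+2\sum_{i>k}(q_i^h-1).
\]
This number is a lower bound for $\exp_{\sA^k}\underline E$ whenever $E$ is a ring spectrum with $K(h)_*E\neq0$.
\end{theorem}

For K-theory this lower bound is no longer sharp. For $2\leq i\leq r$ put
\begin{equation}\label{eq:ni}
n_i=q_i+\frac{q_i}p-2+\Big(q_i-\frac{q_i}p\Big)\log_p\frac{q_{i-1}}{q_i},
\end{equation}
and set
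\[
L(G)=n_2+\sum_{i\geq3}(q_i-1),\qquad U(G)=\sum_{i\geq2}n_i .
\]

\begin{theorem}\label{thm:C}
Let $G$ be as in \eqref{eq:G}, with $r\geq2$. Then
\[
2L(G)+1\leq\exp_\sC KU\leq2U(G)+1,\qquad U(G)\leq\Big(1+\frac1p\Big)L(G).
\]
The two bounds agree in the following cases:
\begin{itemize}
\item if $r=2$, then $\exp_\sC KU=2n_2+1$;
\item if $q_2=p$, then $\exp_\sC KU=2(p-1)\log_p(|G|/p)+1$.
\end{itemize}
\end{theorem}

The exponent of K-theory for any finite group is the maximum of its exponents for the Sylow subgroups (Proposition \ref{prop:sylow}). Theorem \ref{thm:C} therefore applies to all groups with abelian Sylow subgroups. Table \ref{table} summarizes the situation.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
Group & Earlier lower bound & This article\\
\hline
$(\ZZ/2)^2$ & $3$ \cite{MNN} & $3$\\
$(\ZZ/2)^r$ & $r$ \cite{vW} & $2r-1$\\
$(\ZZ/p)^r$ & & $2(p-1)(r-1)+1$\\
$\ZZ/p^a\times\ZZ/p$ & & $2a(p-1)+1$\\
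$(\ZZ/p^a)^2$ & & $2p^a+2p^{a-1}-3$\\
\hline
\end{tabular}
\medskip
\caption{\small The exponent $\exp_\sC KU$.}\label{table}
\end{table}

Two things are left open. We do not determine the exact exponent of $KU$ when $r\geq3$ and $q_2>p$, and we give no formula for non-abelian $p$-groups.

Our lower bounds are related to the fixed point theorems of Conner--Floyd \cite{CF}, tom Dieck \cite{tD} and Browder \cite{Br} for smooth actions, and to those of Haution \cite{Ha} and Koll\'ar--Zhuang \cite{KZ} for varieties. These theorems produce large isotropy groups from the non-divisibility of characteristic numbers. To compute an exponent one has to allow arbitrary complexes and arbitrary homology classes, and one has to construct complexes that attain the bound. The proof has four steps.

\medskip
\noindent
\textbf{(1).} The exponent exceeds by one the least dimension of a complex with isotropy in $\sF$ that carries a class of index $1$. We call such a complex \emph{full}.

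\medskip
\noindent
\textbf{(2).} The fixed sets of the elementary abelian subgroups of top rank are disjoint. Near each of them we multiply by a different full complex. This lowers the rank of all isotropy groups at once, and we pay in dimension only once. The construction is a variant of the method of adjacent families of Conner and Floyd \cite{CF}. The factors that we use are skeleta of representation spheres, as suggested by the Euler class criterion of \cite{MNN}, and Fermat hypersurfaces, which are the classical fixed point free representatives of the classes $v_h$.

\medskip
\noindent
\textbf{(3).} The same construction gives lower bounds. In Morava K-theory it can be continued until the action is free, and for free actions a cup product detects the dimension.

\medskip
\noindent
\textbf{(4).} In K-theory we use in addition the trace of the index over those elements of $G$ whose powers contain a given subgroup of order $p$. This trace localizes on a single fixed point set, and it satisfies an integrality condition that depends on the dimension.

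\bigskip
\noindent
\textbf{Organization of the paper.}

\medskip
\noindent
In \textbf{Section \ref{sec:full}} we introduce full complexes and carry out the construction of step (2). In \textbf{Section \ref{sec:morava}} we prove Theorem \ref{thm:B}. \textbf{Section \ref{sec:traces}} is concerned with the delocalized traces of step (4). In \textbf{Section \ref{sec:main}} we construct the remaining factors and prove Theorems \ref{thm:A} and \ref{thm:C}. The standard facts that we use are collected in the \textbf{Appendix}.

\section{Index classes on $G$-complexes}\label{sec:full}

\subsection{Exponents and full complexes}
A \emph{complex} will mean a finite $G$-CW complex. Ring spectra are homotopy associative and unital. For a $G$-ring spectrum $\cE$ we write $\cE^G_*(X)=\pi_*^G(\cE\wedge X_+)$, and we denote by
\[
\ind\colon\cE^G_*(X)\longrightarrow\cE^G_*(\mathrm{pt})
\]
the map induced by the projection to a point. Its image is an ideal. For $\cE=KU$ we write $K_*^G(X)$; in this case $\ind$ is the equivariant index, with values in $R(G)$ in degree zero.

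\begin{definition}
A complex $X$ is \textbf{$\cE$-full} if there is $x\in\cE_0^G(X)$ with $\ind(x)=1$. We denote by $d_\sF(\cE)$ the least dimension of an $\cE$-full complex whose isotropy groups lie in $\sF$.
\end{definition}

\begin{lemma}\label{lem:exp}
We have $\exp_\sF\cE=d_\sF(\cE)+1$.
\end{lemma}

\begin{proof}
A section of \eqref{eq:exponent} lifts the unit. Conversely, multiplication by a lift of the unit is a section. Such a lift is carried by a finite subcomplex of $\sk_{n-1}E\sF$. On the other hand, every complex of dimension at most $n-1$ with isotropy in $\sF$ maps to this skeleton, by cellular approximation.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $P$ be an $\cE$-full complex.
\begin{enumerate}
\item For every pair of complexes $(N,B)$, the map $\cE_*^G(N\times P,B\times P)\to\cE_*^G(N,B)$ is onto.
\item The map $\cE_G^*(\mathrm{pt})\to\cE^*_G(P)$ is injective.
\item Suppose that $\pi_*^H\cE$ vanishes in odd degrees for all $H\leq G$. If $m=\dim P$ is odd, then $\cE_0^G(\sk_{m-1}P)\to\cE_0^G(P)$ is onto, so that $\sk_{m-1}P$ is $\cE$-full.
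\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a class of index $1$. The cross product with $x$ splits the map in (1), and evaluation on $x$ splits the map in (2). For (3), the group $\cE_0^G(P,\sk_{m-1}P)$ is a sum of groups $\pi_{-m}^H\cE$, which vanish.
\end{proof}

\begin{lemma}\label{lem:sphere}
Let $\cE$ be $KU$ or the Borel theory of a complex oriented ring spectrum. If a complex representation $V$ has Euler class zero, then its unit sphere $S(V)$ is $\cE$-full.
\end{lemma}

\begin{proof}
Use the cofibre sequence $S(V)_+\to S^0\to S^V$. Under the Thom isomorphism, the image of $1$ in the reduced homology of $S^V$ is the Euler class.
\end{proof}

\subsection{Lowering the rank of the isotropy groups}
The rank of a finite abelian $p$-group is the largest $j$ for which it contains $(\ZZ/p)^j$. It is also the minimal number of generators.

\begin{proposition}\label{prop:surgery}
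Let $G$ be an abelian $p$-group and let $j\geq1$. Suppose that for every subgroup $H\cong(\ZZ/p)^j$ of $G$ there is an $\cE$-full complex $P_H$, of dimension at most $m$, on which $H$ has no fixed point. If $X$ is an $\cE$-full complex with isotropy in $\sA^j$, then there is an $\cE$-full complex $X'$ with isotropy in $\sA^{j-1}$ and with
\[
\dim X'\leq\dim X+m .
\]
\end{proposition}

\begin{proof}
By equivariant simplicial approximation we may take $X$ to be a simplicial $G$-complex, without changing its dimension or its $G$-homotopy type. Let $H$ run over the subgroups isomorphic to $(\ZZ/p)^j$. The sets $X^H$ are invariant because $G$ is abelian. They are pairwise disjoint, because two distinct such subgroups generate a group of rank greater than $j$. After subdivision, they are subcomplexes whose closed stars $N_H$ are pairwise disjoint. Let $Y$ be the union of the simplices that meet none of the $X^H$, and put $B_H=Y\cap N_H$.

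Form $X'$ by attaching each $N_H\times P_H$ to $Y$ along the projection $B_H\times P_H\to B_H$. This is a complex of dimension at most $\dim X+m$. The projections define a map $\phi\colon X'\to X$ which is the identity on $Y$.

No subgroup $H$ as above has a fixed point in $X'$. Indeed, such a point would map into $X^H$. It would then lie in $(N_H\setminus B_H)\times P_H$, and $P_H^H$ is empty. Hence $X'$ has isotropy in $\sA^{j-1}$.

By excision, the map $\phi_*\colon\cE_0^G(X',Y)\to\cE_0^G(X,Y)$ is the direct sum of the maps
\[
\cE_0^G(N_H\times P_H,B_H\times P_H)\longrightarrow\cE_0^G(N_H,B_H).
\]
It is onto by Lemma \ref{lem:basic}(1). Given $x\in\cE_0^G(X)$, lift its relative class to $\cE^G_0(X',Y)$. This lift has zero boundary in $\cE^G_{-1}(Y)$, so it comes from a class $x'\in\cE_0^G(X')$. The difference $x-\phi_*x'$ comes from $Y$. Thus $\cE_0^G(X')\to\cE_0^G(X)$ is onto, and $X'$ is $\cE$-full.
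\end{proof}

\subsection{Reduction to Sylow subgroups}

\begin{proposition}\label{prop:sylow}
For any finite group $G$, the exponent $\exp_\sC KU$ is the maximum of the corresponding exponents for the Sylow subgroups of $G$.
\end{proposition}

\begin{proof}
A full complex with cyclic isotropy keeps both properties when restricted to a subgroup. This gives one inequality. For the other, let $d$ be the largest value of $d_\sC(KU)$ on a Sylow subgroup. By Brauer's theorem \cite{Serre} we can write $1=\sum_\alpha\mathrm{Ind}_{G_\alpha}^G\rho_\alpha$, where $G_\alpha=Q_\alpha\times C_\alpha$, the group $Q_\alpha$ has prime power order, and $C_\alpha$ is cyclic of order prime to $|Q_\alpha|$.

Choose a full $Q_\alpha$-complex $X_\alpha$ of dimension at most $d$ with cyclic isotropy, and let $C_\alpha$ act trivially on it. The isotropy groups are still cyclic, and $X_\alpha$ carries a class of index $\rho_\alpha$. The disjoint union of the complexes $G\times_{G_\alpha}X_\alpha$ is therefore full.
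\end{proof}

\section{Morava K-theory}\label{sec:morava}

From now on $G$ is as in \eqref{eq:G}. We identify the $i$-th factor with the group $\mu_{q_i}$ of roots of unity, and we write $\chi_i(g)=g_i$ for the $i$-th coordinate character. Fix $h\geq1$ and put $\cE=\underline{K(h)}$.

\subsection{The rank-lowering factors}

\begin{lemma}\label{lem:Kfactor}
For every subgroup $H\cong(\ZZ/p)^j$, $j\geq1$, there is an $\cE$-full complex of dimension at most $2(q_j^h-1)$ on which $H$ has no fixed point.
\end{lemma}

\begin{proof}
The first $j-1$ factors of $G$ have rank $j-1$, so some $\chi_i$ with $i\geq j$ is non-trivial on $H$. Let $V$ be the sum of $q_i^h$ copies of $\chi_i$. Its Euler class is $x_i^{q_i^h}$, which vanishes by \eqref{eq:KBG}. By Lemma \ref{lem:sphere}, the sphere $S(V)$ is full, and $H$ has no fixed point on it. The groups $K(h)^*(BA)$ vanish in odd degrees for all $A\leq G$, again by \eqref{eq:KBG}. By Lemma \ref{lem:basic}(3), the $(2q_i^h-2)$-skeleton of $S(V)$ is full.
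\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
A point is full and has isotropy in $\sA^r$. Apply Proposition \ref{prop:surgery} and Lemma \ref{lem:Kfactor} for $j=r,r-1,\dots,k+1$. We obtain
\[
d_{\sA^k}(\cE)\leq2\sum_{i>k}(q_i^h-1).
\]

Conversely, let $X$ be a full complex with isotropy in $\sA^k$. Apply the same two results for $j=k,k-1,\dots,1$. This produces a full complex $X'$ on which $G$ acts freely, with
\[
\dim X'\leq\dim X+2\sum_{i\leq k}(q_i^h-1).
\]
The monomial $\prod_{i=1}^rx_i^{q_i^h-1}$ is non-zero in $K(h)^*(BG)$. By Lemma \ref{lem:basic}(2) it remains non-zero in $\cE^*_G(X')=K(h)^*(X'/G)$. Each $x_i$ vanishes on the $1$-skeleton of $X'/G$, since it is the Euler class of a complex line bundle. The skeletal filtration is multiplicative, so
\[
\dim X'\geq2\sum_{i=1}^r(q_i^h-1).
\]
Subtracting, we get $\dim X\geq2\sum_{i>k}(q_i^h-1)$. By Lemma \ref{lem:exp} this proves the formula.

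Finally, let $E$ be a ring spectrum with $K(h)_*E\neq0$. Then the unit is non-zero in $K(h)_0E$. By \eqref{eq:field} there is a map of spectra $E\to K(h)$ that carries the unit to the unit. The induced map $\underline E\to\underline{K(h)}$ commutes with $\ind$. Every $\underline E$-full complex is therefore $\underline{K(h)}$-full, which proves the last assertion. \qed

\section{Delocalized traces}\label{sec:traces}

In this section $\cE=KU$ and $r\geq2$. We regard elements of $R(G)$ as functions on $G$, and we denote the augmentation ideal by $J$. For a subgroup $C$ of order $p$ put
\[
\Sigma_C=\{g\in G: C\subset\langle g\rangle\},\qquad
\tau_C(u)=\frac1{|G|}\sum_{g\in\Sigma_C}u(g),\quad u\in R(G).
\]
The sets $\Sigma_C$ form a partition of $G\setminus\{1\}$.

\subsection{Localization and integrality}
We need the following simple case of the localization theorem of Atiyah and Segal \cite{AS,Segal}.

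\begin{lemma}\label{lem:loc}
If $g$ has no fixed point on a complex $Y$, then $\ind(y)(g)=0$ for every $y\in K_0^G(Y)$.
\end{lemma}

\begin{proof}
For each orbit of cells, with isotropy group $A$, choose a character $\chi$ that is trivial on $A$ and has $\chi(g)\neq1$. Then $1-\chi$ annihilates $K_*^G(G/A)$. By induction over the cells, a product $w$ of such elements annihilates $K_*^G(Y)$. Hence $w\cdot\ind(y)=0$, and $w(g)\neq0$.
\end{proof}

\begin{proposition}\label{prop:integral}
Suppose that there is a $KU$-full complex $X$ with cyclic isotropy and with $\dim X\leq2n+1$. Then $\tau_C(J^{n+1})\subset\ZZ$ for every subgroup $C$ of order $p$.
\end{proposition}

\begin{proof}
Since the isotropy groups are cyclic, the non-free locus $X^s$ is the disjoint union of the sets $X^C$ with $|C|=p$. Put $Y_m=X^s\cup\sk_mX$, and let $F_m$ be the image of $K_0^G(Y_m)$ in $K_0^G(X)$.

For $m\geq1$, the complex $Y_m$ is obtained from $Y_{m-1}$ by attaching free $m$-cells. Hence $K_0^G(Y_m,Y_{m-1})$ vanishes if $m$ is odd, and is annihilated by $J$ if $m$ is even. It follows that $F_{2l+1}=F_{2l}$, and that $JF_{2l}\subset F_{2l-2}$ for $l\geq1$. Therefore
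\[
J^nK_0^G(X)\subset F_0 .
\]

Let $x$ have index $1$ and let $u\in J^n$. The complex $Y_0$ is the disjoint union of the sets $X^C$ and of finitely many free orbits. Taking the index of $ux\in F_0$, we get
\[
u=\rho_0+\sum_C\rho_C ,
\]
where $\rho_0$ is a multiple of the regular representation and $\rho_C\in\ind K_0^G(X^C)$.

If $g\neq1$ fixes a point of $X^C$, then $g$ and $C$ lie in a common cyclic $p$-group, so $g\in\Sigma_C$. By Lemma \ref{lem:loc}, the function $\rho_C$ is supported in $\Sigma_C\cup\{1\}$. In particular it agrees with $u$ on $\Sigma_C$. For $w\in J$ we have $w(1)=0$, and so
\[
\tau_C(uw)=\frac1{|G|}\sum_{g\in G}\rho_C(g)w(g).
\]
The right-hand side is the multiplicity of the trivial representation in $\rho_Cw$, which is an integer. The products $uw$ generate $J^{n+1}$ additively.
\end{proof}

\subsection{A non-integral trace}
Put $q=q_2$ and $\varphi=q-q/p$. Let $C$ be the subgroup of order $p$ in the second factor $\mu_q$ of $G$. Then
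\[
\Sigma_C=\{g:\ \ord g_i<\ord g_2\text{ for all }i\neq2\}.
\]
For $i\neq2$ put $m_i=\min(q_i,q/p)$; note that $m_1=q/p$. Define
\[
w_i=\prod_{s=1}^{m_i-1}\big(1-\chi_i\chi_2^{-sq/m_i}\big)\in J^{m_i-1},\qquad w=\prod_{i\neq2}w_i .
\]

\begin{lemma}\label{lem:w}
Let $g\in\Sigma_C$. If $g$ is a generator of the second factor of $G$, then $w(g)=\prod_{i\neq2}m_i$. Otherwise $w(g)=0$.
\end{lemma}

\begin{proof}
Suppose first that $g_2$ has order $q$. For $i\neq2$, the number $g_2^{q/m_i}$ is a primitive $m_i$-th root of unity, and $g_i^{m_i}=1$. If $g_i\neq1$, one of the factors of $w_i(g)$ vanishes. If $g_i=1$, then $w_i(g)$ is the product of $1-\xi$ over the non-trivial $m_i$-th roots of unity $\xi$, which equals $m_i$.

Suppose now that $g_2$ has order $o<q$. Then $g_2^p$ has order $o/p$, and $g_1^{o/p}=1$. Hence $g_1=g_2^{ps}$ for some $s$ with $1\leq s\leq o/p$. Since $o/p<q/p=m_1$, one of the factors of $w_1(g)$ vanishes.
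\end{proof}

\begin{proposition}\label{prop:nonintegral}
There is an element $u\in J^{L(G)}$ with $\tau_C(u)\notin\ZZ$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a primitive $q$-th root of unity, and define $t$ by $p^t=\prod_{i\neq2}q_i/m_i$. By Lemma \ref{lem:w}, for all integers $e,l\geq0$ we have
\[
\tau_C\big(w\,(1-\chi_2)^e\chi_2^l\big)=\frac1{qp^t}\Tr_{\QQ(\zeta)/\QQ}\big((1-\zeta)^e\zeta^l\big).
\]
By \eqref{eq:different}, these numbers are integers for all $l$ if and only if $(1-\zeta)^e$ is divisible by $p^t(1-\zeta)^{q/p}$. This happens if and only if $e\geq t\varphi+q/p$.

Take $e=t\varphi+q/p-1$. For a suitable $l$ we obtain an element with non-integral trace in $J^N$, where
\[
N=\frac qp-1+\sum_{i\neq2}\Big(m_i-1+\varphi\log_p\frac{q_i}{m_i}\Big).
\]
For $i\geq3$ the summand equals $q_i-1$, both when $q_i<q$ and when $q_i=q$. The remaining terms add up to
\[
\frac{2q}p-2+\varphi\Big(1+\log_p\frac{q_1}q\Big)=n_2 .
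\]
Thus $N=L(G)$.
\end{proof}

\begin{corollary}\label{cor:lower}
We have $d_\sC(KU)\geq2L(G)$.
\end{corollary}

\begin{proof}
Otherwise Proposition \ref{prop:integral} applies with $n=L(G)-1$, and contradicts Proposition \ref{prop:nonintegral}.
\end{proof}

\section{The exponent formulas}\label{sec:main}

\subsection{Fermat hypersurfaces}

\begin{proposition}\label{prop:fermat}
Let $G=(\ZZ/p)^r$, let $E$ have height $h$ at $p$, and let $H\leq G$ have rank at least $h+1$. There is an $\underline E$-full complex of dimension $2(p^h-1)$ on which $H$ has no fixed point.
\end{proposition}

\begin{proof}
Put $Q=p^h$. Since $|H|\geq Q+1$, there are characters $\lambda_0,\dots,\lambda_Q$ of $G$ whose restrictions to $H$ are distinct. Let $G$ act on $\PP^Q$ through their direct sum. As $\lambda_i^p=1$, the smooth hypersurface
\[
P=\{z_0^p+\dots+z_Q^p=0\}\subset\PP^Q
\]
is invariant. It has real dimension $2(Q-1)$, and it is a complex by \cite{Illman}. The fixed points of $H$ in $\PP^Q$ are the coordinate points, and none of them lies on $P$.

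The line bundle $\mathcal O(1)$ is equivariant. Let $x\in\underline E_G^2(P)$ be its Euler class. By the duality recalled in \ref{app:oriented}, the image of $\ind$ contains the Gysin images of the classes $x^{Q-l}$, $1\leq l\leq Q$. We restrict these images to the trivial group. Since $P$ is the transverse zero locus of a section of $\mathcal O(p)$, we find
\[
\int_Px^{Q-l}=\int_{\PP^Q}x^{Q-l}\,[p](x)=a_l+\sum_{l'<l}a_{l'}\,[\PP^{l-l'}]\ \in E_* .
\]
These elements generate the ideal $(a_1,\dots,a_Q)$, which is all of $E_*$. The image of $\ind$ therefore contains an element $u\in E^0(BG)$ that restricts to $1\in E^0$.

Multiplication by $u$ is a self-map of $\underline E$ which is an equivalence on underlying spectra. Since $\underline E$ is a Borel theory, it is an equivalence of $G$-spectra. So $u$ is invertible, and $P$ is full.
\end{proof}

\subsection{Groups of rank two}

\begin{proposition}\label{prop:ranktwo}
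If $r=2$, there is a $KU$-full complex with cyclic isotropy of dimension at most $2n_2$.
\end{proposition}

\begin{proof}
Write $q=q_2$ and $q_1=p^cq$. Consider the following characters:
\begin{itemize}
\item $\chi_1\chi_2^{-ps}$, for $0\leq s<q/p$;
\item $\chi_2\chi_1^{-p^cs}$, for $0\leq s<q$;
\item $\chi_2\chi_1^{-p^js}$, for $0\leq j<c$ and $0<s<q$ with $s$ prime to $p$.
\end{itemize}
Their number is $\nu=q/p+q+c(q-q/p)=n_2+2$. Each of them has cyclic kernel, because on the kernel one coordinate determines the other.

These kernels cover $G$. Indeed, if $\ord g_1<\ord g_2$, then $g_1$ is a power of $g_2^p$, and $g$ lies in a kernel of the first type. Otherwise $g_2=g_1^t$ for some $t$. If $p^c$ divides $t$, then $g$ lies in a kernel of the second type. If $t=p^js$ with $j<c$ and $s$ prime to $p$, then $g_1^{p^jq}=1$. In that case $s$ may be reduced modulo $q$, and $g$ lies in a kernel of the third type.

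Let $V$ be the direct sum of these $\nu$ characters $\lambda$. Its Euler class $\prod_\lambda(1-\lambda)$ vanishes at every $g\in G$, so it is zero in $R(G)$. By Lemma \ref{lem:sphere}, the sphere $S=S(V)$ is full. It has cyclic isotropy and dimension $m=2\nu-1$. We show that $\sk_{m-3}S$ is already full. As $m-3=2n_2$, this will finish the proof.

The group $G$ has $p+1$ subgroups of order $p$. Each of them lies in one of the kernels, and each kernel contains at most one of them. Hence every subgroup of order $p$ acts non-trivially on at least $p\geq2$ summands of $V$. The non-free locus of $S$ thus has dimension at most $m-4$. In particular the cellular chain groups $C_m$, $C_{m-1}$ and $C_{m-2}$ of $S$ are free $\ZZ G$-modules. They fit into an exact sequence
\[
0\to\ZZ\to C_m\to C_{m-1}\to C_{m-2},
\]
where $G$ acts trivially on $\ZZ$. Since $H^1(G;\ZZ)=0$, the sequence $C_m^G\to C_{m-1}^G\to C_{m-2}^G$ is exact. For free modules the norm identifies coinvariants with invariants, so
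\begin{equation}\label{eq:coinv}
(C_m)_G\to(C_{m-1})_G\to(C_{m-2})_G\quad\text{is exact.}
\end{equation}

By Lemma \ref{lem:basic}(3) there is a class $x\in K_0^G(\sk_{m-1}S)$ of index $1$. Its image in
\[
K_0^G(\sk_{m-1}S,\sk_{m-2}S)\cong(C_{m-1})_G
\]
is a cellular cycle. By \eqref{eq:coinv}, this cycle is the boundary of an element
\[
b\in(C_m)_G\cong K_1^G(S,\sk_{m-1}S).
\]
The class $\partial b\in K_0^G(\sk_{m-1}S)$ vanishes in $K_0^G(S)$, so it has index zero. Hence $x-\partial b$ has index $1$ and comes from $\sk_{m-2}S$. Since $m-2$ is odd, a second application of Lemma \ref{lem:basic}(3) shows that $\sk_{m-3}S$ is full.
\end{proof}

\begin{corollary}\label{cor:upper}
For $G$ as in \eqref{eq:G} and $1\leq k\leq r$, we have $d_{\sA^k}(KU)\leq2\sum_{j>k}n_j$.
\end{corollary}

\begin{proof}
Let $H\cong(\ZZ/p)^j$ be a subgroup with $j\geq2$. Let $l$ be the largest index for which $\chi_l$ is non-trivial on $H$. Let $l'$ be the largest index for which $\chi_{l'}$ is non-trivial on $H\cap\ker\chi_l$. Comparing ranks, we see that $l\geq j$ and $j-1\leq l'<l$. By construction, the image of $H$ in the quotient $\bar G=\mu_{q_{l'}}\times\mu_{q_l}$ is not cyclic.

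The group $\bar G$ is isomorphic to a subgroup of $\mu_{q_{j-1}}\times\mu_{q_j}$. By Proposition \ref{prop:ranktwo} and restriction, there is a full $\bar G$-complex with cyclic isotropy of dimension at most $2n_j$. As a $G$-complex it is still full, and $H$ has no fixed point on it. Now start from a point and apply Proposition \ref{prop:surgery} for $j=r,\dots,k+1$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Start from a point and apply Propositions \ref{prop:surgery} and \ref{prop:fermat} for $j=r,\dots,k+1$. This is allowed because $k\geq h$. We obtain
\[
d_{\sA^k}(\underline E)\leq2(p^h-1)(r-k).
\]
The opposite inequality is given by Theorem \ref{thm:B}.

For genuine K-theory the upper bound is Corollary \ref{cor:upper}, since here $n_j=p-1$ for all $j$. A $KU$-full complex is also full for the Borel theory $\underline{KU}$, and $K(1)_*KU\neq0$. So the lower bound again follows from Theorem \ref{thm:B}. We conclude by Lemma \ref{lem:exp}.
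\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The two bounds on the exponent follow from Lemma \ref{lem:exp} and Corollaries \ref{cor:lower} and \ref{cor:upper}. By \eqref{eq:ni},
\[
U(G)-L(G)=\sum_{i\geq3}\Big(\frac{q_i}p-1+\Big(q_i-\frac{q_i}p\Big)\log_p\frac{q_{i-1}}{q_i}\Big).
\]
This vanishes if $r=2$ or $q_2=p$. In the second case $L(G)=(p-1)\log_p(|G|/p)$.

In general, the inequality $c(p-1)\leq p^c-1$ shows that the $i$-th summand is at most
\[
\frac{q_i-1}p+\frac{q_{i-1}-q_i}p .
\]
The second terms telescope, and $q_2-q_r\leq q_2-1\leq n_2$. Hence $U(G)-L(G)\leq L(G)/p$.
\end{proof}

We end with a family of simple groups.

\begin{corollary}
For $G=PSL_2(\mathbb F_{p^f})$ with $p^f\geq4$,
\[
\exp_\sC KU=\max\{3,\ 2(p-1)(f-1)+1\}.
\]
\end{corollary}

\begin{proof}
The Sylow $p$-subgroup is $(\ZZ/p)^f$, and the Sylow subgroups at the other odd primes are cyclic. If $p$ is odd, the Sylow $2$-subgroup is dihedral and contains $(\ZZ/2)^2$, so its exponent is at least $3$. It acts on $\PP^1$ with cyclic isotropy and Dolbeault index $1$, so its exponent equals $3$. Now apply Proposition \ref{prop:sylow} and Theorem \ref{thm:A}.
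\end{proof}

\appendix
\section{Standard facts}

\subsection{Equivariant K-homology}
For $H\leq G$ we have $K_0^G(G/H)=R(H)$ and $K_1^G(G/H)=0$, and $R(G)$ acts through restriction. Restriction to a subgroup and inflation from a quotient group commute with $\ind$. For an $H$-complex $X$ there is an isomorphism $K_*^H(X)\cong K_*^G(G\times_HX)$, under which the $G$-index is induced from the $H$-index. Complex representations have Thom isomorphisms, and the Euler class of a sum of characters $\lambda$ is $\prod(1-\lambda)$, up to a unit. See \cite{Segal,May}.

\subsection{Complex oriented Borel theories}\label{app:oriented}
For a ring spectrum $E$, the Borel theory is $\underline E=F(EG_+,E)$, so that $\pi_*^H\underline E=E^{-*}(BH)$. Suppose that $E$ is complex oriented and that $P$ is a closed complex $G$-manifold. Atiyah duality and the Thom isomorphism identify $\underline E_*^G(P)$ with $\underline E_G^*(P)$, up to reindexing. They identify $\ind$ with the Gysin map, compatibly with restriction to subgroups \cite{May}. Non-equivariantly, $\mathcal O(p)$ has Euler class $[p](x)$ and $\int_{\PP^Q}x^{Q-l}=[\PP^l]$; see \cite{Quillen}.

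\subsection{Morava K-theory}
The ring $K(h)_*=\mathbb F_p[v_h^{\pm1}]$ is a graded field concentrated in even degrees. For every spectrum $E$,
\begin{equation}\label{eq:field}
K(h)^*(E)\cong\mathrm{Hom}_{K(h)_*}\big(K(h)_*E,K(h)_*\big).
\end{equation}
If $G$ is as in \eqref{eq:G} and $x_i$ is the Euler class of $\chi_i$, then \cite{RW,HKR}
\begin{equation}\label{eq:KBG}
K(h)^*(BG)=K(h)^*[x_1,\dots,x_r]\big/\big(x_1^{q_1^h},\dots,x_r^{q_r^h}\big).
\end{equation}

\subsection{Cyclotomic traces}
Let $q\geq p$ be a power of $p$ and let $\zeta$ be a primitive $q$-th root of unity. In $\ZZ[\zeta]$ the ideal $(p)$ equals $(1-\zeta)^{q-q/p}$. The different is generated by the derivative at $\zeta$ of the cyclotomic polynomial $(z^q-1)/(z^{q/p}-1)$. Consequently, for $\alpha\in\QQ(\zeta)$,
\begin{equation}\label{eq:different}
\Tr_{\QQ(\zeta)/\QQ}\big(\alpha\,\ZZ[\zeta]\big)\subset\ZZ
\quad\Longleftrightarrow\quad
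\alpha\in\frac{(1-\zeta)^{q/p}}{q}\,\ZZ[\zeta].
\end{equation}

\end{document}
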